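# The sharp threshold for separation and differentiability in the optimal control of the fractional Caginalp system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Caginalp phase field system with spectral fractional diffusions $(-\Delta)^{2\rho}$ for the temperature and $(-\Delta)^{2\sigma}$ for the phase. For the logarithmic potential, Colli, Gilardi and Sprekels proved differentiability of the control-to-state map in dimension three when $\sigma=1/2$ and either $\rho=1/2$ or $\rho>3/4$. We prove strict separation and smoothness of this map for all $\rho>0$, all $0<\sigma\le 1/2$ and all dimensions. This range is optimal: for every $\sigma>1/2$ and $\rho>0$, separation fails for some bounded control, and on a three-dimensional ball the map is not even weakly Gâteaux differentiable. For the double obstacle potential we obtain optimality conditions for all $\rho>0$ and $\sigma\le1/2$, including complementarity conditions that had been left open.

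## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a smooth bounded domain. Put $Q_\tau=\Omega\times(0,\tau)$, $Q=Q_T$ and $H=L^2(\Omega)$, with norm $\|\cdot\|$. Each of $A,B$ is $-\Delta$ with zero Dirichlet or Neumann conditions. For $\rho,\sigma>0$ set $\mathcal A=A^{2\rho}$, $\mathcal B=B^{2\sigma}$, $V=D(B^\sigma)$ and
$$W_A=H^1(0,T;H)\cap L^2(0,T;D(\mathcal A)),\qquad W_B=H^1(0,T;H)\cap L^2(0,T;D(\mathcal B)).$$
The state system is
$$\theta_t+\ell(\varphi)\varphi_t+\mathcal A\theta=u,\qquad \varphi_t+\mathcal B\varphi+F'(\varphi)=\ell(\varphi)\theta,\qquad(\theta,\varphi)(0)=(\theta_0,\varphi_0).\tag{1}$$
Fix $k\ge1$ and an open interval $I=(r_-,r_+)$ containing $0$. We always assume the following.

**(H1)** $F=F_1+F_2$, where $F_1:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous, $F_1(0)=0$, and $F_1\in C^{k+1}(I)$. Moreover $F_2\in C^{k+1}(\mathbb R)$, $\ell\in C^k(\mathbb R)$, and $F_2'',\ell,\ell'$ are bounded. We write $\beta=F_1'$ on $I$.

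**(H2)** $\varphi_0\in V$ takes values in a compact interval $I_0$ with $0\in I_0\subset I$. Moreover $\theta_0\in D(A^\rho)$, and $\theta^0(t):=e^{-t\mathcal A}\theta_0$ satisfies $\|\theta^0(t)\|_\infty\le Ct^{-1/2}$ on $(0,T]$.

The last bound holds if $\theta_0$ is bounded. By (7) below, it is automatic in the setting of [1], where $d=3$, $\rho\ge3/8$ and $D(A^\rho)\subset L^4$.

The three standard potentials are:

- $F_{\rm reg}(r)=(r^2-1)^2/4$, with $F_1=r^4/4$ and $I=\mathbb R$;
- $F_{\log}$, with $F_1=(1+r)\ln(1+r)+(1-r)\ln(1-r)$ on $[-1,1]$, $F_1=\infty$ elsewhere, $F_2=-c_1r^2$ and $I=(-1,1)$;
- the double obstacle potential, with $F_1$ the indicator function of $[-1,1]$ and $I=(-1,1)$.

As in [2], a *solution* is a pair with $\theta\in W_A$, $\varphi\in H^1(0,T;H)\cap L^\infty(0,T;V)$ and $F_1(\varphi)\in L^1(Q)$. It satisfies the first equation, the initial conditions and, for a.e. $t$ and all $v\in V$,
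$$(\varphi_t+F_2'(\varphi)-\ell(\varphi)\theta,\varphi-v)+(B^\sigma\varphi,B^\sigma(\varphi-v))+\int_\Omega F_1(\varphi)\le\int_\Omega F_1(v).\tag{2}$$
A solution is *separated* if $\varphi$ takes values in a compact subset of $I$. Let $\mathcal O$ be the set of $u\in L^\infty(Q)$ that admit a separated solution.

The control problem is to minimize
$$\mathcal J(u)=\tfrac{\lambda_1}2\|\varphi(T)-\varphi_\Omega\|^2+\tfrac{\lambda_2}2\|\varphi-\varphi_Q\|_{L^2(Q)}^2+\tfrac{\lambda_3}2\|\theta(T)-\theta_\Omega\|^2+\tfrac{\lambda_4}2\|\theta-\theta_Q\|_{L^2(Q)}^2+\tfrac{\lambda_5}2\|u\|_{L^2(Q)}^2$$
over $\mathcal U_{\rm ad}=\{u_{\min}\le u\le u_{\max}\}$, where $u_{\min},u_{\max}\in L^\infty(Q)$. As in [1], $\lambda_i\ge0$, the targets are square integrable, and $\lambda_3\theta_\Omega\in D(A^\rho)$.

Given a state, put
$$g_1=\lambda_1(\varphi(T)-\varphi_\Omega),\quad g_2=\lambda_2(\varphi-\varphi_Q),\quad g_3=\lambda_3(\theta(T)-\theta_\Omega),\quad g_4=\lambda_4(\theta-\theta_Q).$$
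The adjoint system is
$$-q_t+\mathcal Aq=\ell(\varphi)p+g_4,\qquad q(T)=g_3,\tag{3}$$
$$-p_t+\mathcal Bp+\beta'(\varphi)p=\Gamma,\qquad p(T)=p_T,\tag{4}$$
where
$$\Gamma=\ell(\varphi)q_t+(\ell'(\varphi)\theta-F_2''(\varphi))p+g_2,\qquad p_T=g_1-\ell(\varphi(T))g_3.$$

### 1.2 Previous results

Well-posedness in dimension three is due to Colli and Gilardi [2]. Colli, Gilardi and Sprekels [1, Theorems 3.3 and 4.3] proved Fréchet differentiability and first-order optimality conditions under two kinds of hypotheses. The first consists of Sobolev embeddings, which for Laplacians mean $\rho\ge3/8$ and $\sigma\ge1/2$. The second is an assumed uniform separation property, called (GB), which they verify in special cases [1, Lemma 2.4].

For the double obstacle potential they derive an optimality system [1, Theorem 4.10]. Their closing remark states that they could not derive any complementarity condition for its multiplier.

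To our knowledge these are the best results available for the control of (1). For Laplacians in dimension three, the unconditional results compare as follows.

| Potential | Range in [1] | This paper |
|---|---|---|
| logarithmic | $\sigma=\frac12$; $\rho=\frac12$ or $\rho>\frac34$ | all $\sigma\le\frac12$, $\rho>0$; counterexamples for all $\sigma>\frac12$, $\rho>0$ |
| regular | $\sigma=\frac12$; $\rho\ge\frac38$ | all $\sigma,\rho>0$ |
| double obstacle | $\sigma=\frac12$; $\rho=\frac12$ or $\rho>\frac34$; no complementarity | all $\sigma\le\frac12$, $\rho>0$, with complementarity |

For classical diffusion, see [3] for separation, [4] for optimal control, and [5, 6] for later extensions with thermal memory. Blomeyer and Christof [7] recently proved directional differentiability for the bilateral obstacle problem for the scalar heat equation. Higher-order equations with singular potentials have been treated through weakened formulations, for example in [2, 8].

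### 1.3 New results

**Theorem 1.** Let $d\ge1$ and $\rho,\sigma>0$.

**(a)** The set $\mathcal O$ is open in $L^\infty(Q)$, and for $u\in\mathcal O$ the solution is unique. The map $u\mapsto(\theta-\theta^0,\varphi)$ is of class $C^k$ from $\mathcal O$ into $(W_A\cap L^\infty(Q))\times(W_B\cap L^\infty(Q))$.

**(b)** If $\sigma\le1/2$ and $\beta(r)\to\pm\infty$ as $r\to r_\pm$, then $\mathcal O=L^\infty(Q)$ and
$$\|\theta-\theta^0\|_{L^\infty(Q)}+\|\varphi\|_{L^\infty(Q)}+\|\beta(\varphi)\|_{L^\infty(Q)}\le C(1+\|u\|_{L^\infty(Q)}).\tag{5}$$
In particular, $1-|\varphi|\ge e^{-C(1+\|u\|_\infty)}$ for $F=F_{\log}$.

**(c)** If $F=F_{\rm reg}$ and $d\le3$, then $\mathcal O=L^\infty(Q)$ for all $\rho,\sigma>0$.

**(d)** For $u\in\mathcal O$, system (3)–(4) has a unique solution $(q,p)\in W_A\times C([0,T];H)$, with (4) understood in the mild sense. Moreover $\mathcal J'(u)h=\int_Q(q+\lambda_5u)h$. Hence every local minimizer $\bar u\in\mathcal U_{\rm ad}\cap\mathcal O$ satisfies
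$$\int_Q(q+\lambda_5\bar u)(u-\bar u)\ge0\qquad\text{for all }u\in\mathcal U_{\rm ad}.\tag{VI}$$

The smoothness assumptions of [1] correspond to $k=2$, so under them we also gain one derivative.

**Theorem 2 (sharpness).** Let $\sigma>1/2$, $\rho>0$ and $T>0$. Take $A=B$, $F=F_{\log}$, $\ell\equiv1$ and $\theta_0=\varphi_0=0$.

**(a)** For every $d$ and $\Omega$ there is $\bar u\in C(\overline Q)$ whose phase $\bar\varphi$ is continuous and equals $1$ at an interior point throughout a time interval. Thus $\mathcal O\ne L^\infty(Q)$.

**(b)** Let $\Omega\subset\mathbb R^3$ be invariant under rotations about an axis, for instance a ball. Then there are $\bar u,h\in C(\overline Q)$ such that $\varepsilon^{-1}(\varphi(\bar u+\varepsilon h)-\varphi(\bar u))$ has no weak limit in $L^2(Q)$ as $\varepsilon\to0$. For suitable weights and targets, $\mathcal J$ is not Gâteaux differentiable at $\bar u$.

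In (b), the state exists and is unique for every control by [2, Theorem 2.3], which covers constant $\ell$ and all $\rho,\sigma>0$.

**Theorem 3 (double obstacle).** Let $d\ge1$, $\rho>0$ and $\sigma\le1/2$, and let $F_1$ be the indicator function of $[-1,1]$. Every $u\in L^\infty(Q)$ has a unique solution. Its phase lies in $W_B$, is continuous on $\overline\Omega\times(0,T]$, and satisfies
$$\mu:=\ell(\varphi)\theta-F_2'(\varphi)-\varphi_t-\mathcal B\varphi\in L^\infty(Q),\qquad\mu\in\partial F_1(\varphi)\ \text{a.e.}$$

Let $\bar u$ be an $L^2(Q)$-local minimizer with state $(\theta,\varphi)$. Then there are $q\in W_A$, $p\in L^\infty(0,T;H)\cap L^2(0,T;V)$ and a finite signed Radon measure $\Lambda$ on $\overline\Omega\times(0,T]$ such that (3) and (VI) hold, and
$$\int_Q(pv_t+B^\sigma p\,B^\sigma v)+\int v\,d\Lambda=(p_T,v(T))+\int_Q\Gamma v\tag{4'}$$
for all $v\in H^1(0,T;H)\cap L^2(0,T;V)\cap C(\overline Q)$ with $v(0)=0$. In addition:

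**(C1)** $\Lambda$ is concentrated on $\{|\varphi|=1\}$.

**(C2)** $\mu p=0$ a.e. in $Q$.

**(C3)** For every $\zeta\in C^1[0,T]$ with $\zeta\ge0$ and $\zeta(0)=0$,
$$\tfrac12\zeta(T)\|p_T\|^2+\int_0^T\Big(\zeta(\Gamma,p)-\tfrac12\zeta'\|p\|^2-\zeta\|B^\sigma p\|^2\Big)dt\ge0.$$

Condition (C3) is the sign condition $\langle\Lambda,\zeta p\rangle\ge0$, written through the adjoint equation because $\zeta p$ need not be an admissible test function.

We work with Laplacians, whereas the conditional theorems of [1] allow abstract self-adjoint operators. For Laplacians, Theorems 1 and 3 contain the differentiability and optimality theorems of [1].

## 2. Linear estimates

### 2.1 Standard facts

The Dirichlet and Neumann heat kernels satisfy Gaussian upper bounds. Their semigroups are therefore analytic of angle $\pi/2$ on $L^p$ for $1\le p<\infty$ [11]. They are bounded on every smaller sector, since for large times they factor through $L^2$. Thus $A$ is sectorial of angle zero, and so is $A^c$ for every $c>0$ [12, Chapter 3]. Using duality for $p=\infty$, we get
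$$\|A^je^{-tA^c}\|_{L^p\to L^p}\le Ct^{-j/c}\qquad(j\ge0,\ 1\le p\le\infty,\ 0<t\le T).\tag{6}$$
Elliptic regularity and the Gagliardo–Nirenberg inequality then give, for integers $j\ge0$ and $1<p<\infty$,
$$\|e^{-tA^c}v\|_{C^j(\overline\Omega)}\le Ct^{-(j+d/p)/(2c)}\|v\|_p.\tag{7}$$
The same estimates hold for $B$.

If $\sigma\le1/2$, then $e^{-t\mathcal B}$ is sub-Markovian by Bochner subordination. Consequently, for $v\in D(\mathcal B)$ and every nondecreasing Lipschitz function $\psi$ with $\psi(0)=0$,
$$(\mathcal Bv,\psi(v))\ge0.\tag{8}$$
Indeed, with $\Psi(r)=\int_0^r\psi$, convexity and Jensen's inequality give
$$(v-e^{-t\mathcal B}v,\psi(v))\ge\int_\Omega\big(\Psi(v)-\Psi(e^{-t\mathcal B}v)\big)\ge0.$$

### 2.2 Eliminating the temperature

Set $G_Ag(t)=\int_0^te^{-(t-s)\mathcal A}g(s)\,ds$, define $G_B$ in the same way, and put $K=\partial_tG_A$. Testing the equation for $G_Ag$ with $Kg$ shows that $K$ has norm at most $1$ on each $L^2(Q_\tau)$. If $g\in H^1(0,T;H)$ and $g(0)=0$, then $Kg=G_Ag_t$. With $L(r)=\int_0^r\ell$, the first equation of (1) and its initial condition therefore read
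$$\theta=\theta^0+G_Au-K\big(L(\varphi)-L(\varphi_0)\big).\tag{9}$$

**Lemma 4.** Let $(\theta_1,\varphi_1)$ solve (1) with control $u_1$. Let $(\theta_2,\varphi_2)$ solve (1) with control $u_2$ and an additional source $e\in L^2(Q)$ in the phase equation. If $m(t):=\|\ell'\|_\infty\|\theta_1(t)\|_\infty$ is integrable, with $m=0$ for constant $\ell$, then
$$\|\varphi_1-\varphi_2\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}+\|\theta_1-\theta_2\|_{L^2(Q)}\le C\big(\|u_1-u_2\|_{L^2(Q)}+\|e\|_{L^2(0,T;V^*)}\big).$$
The constant depends on the solutions only through $\|m\|_{L^1}$.

*Proof.* Put $\xi=\varphi_1-\varphi_2$ and $\eta=\theta_1-\theta_2$. By (9),
$$\|\eta\|_{L^2(Q_t)}\le T\|u_1-u_2\|_{L^2(Q)}+\|\ell\|_\infty\|\xi\|_{L^2(Q_t)}.$$
Test each inequality (2) with the other phase and add. This gives
$$\tfrac12\tfrac d{dt}\|\xi\|^2+\|B^\sigma\xi\|^2\le(C+m)\|\xi\|^2+C\|\eta\|\|\xi\|+\|e\|_{V^*}\|\xi\|_V.$$
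Integrate and apply the inequalities of Young and Gronwall. ∎

### 2.3 Estimates in the supremum norm

For $0<\tau\le T$, let $Z_\tau$ be the space with norm $\|f\|_{Z_\tau}=\|t^{1/2}f\|_{L^\infty(Q_\tau)}$. Let $X_\tau$ be the Banach algebra of functions $g:(0,\tau]\to L^\infty(\Omega)$ with finite norm $\sup_t\|g(t)\|_\infty+[g]_\tau$, where
$$[g]_\tau=\sup_{0<s<t\le\tau}\Big(\frac s{t-s}\Big)^{1/2}\|g(t)-g(s)\|_\infty.$$
The next lemma replaces the Sobolev embeddings of [1]. The splitting in (iii) is in the spirit of the Brezis–Gallouet inequality [14].

**Lemma 5.** The following hold with constants independent of $\tau$.

(i) $\varphi^0(t):=e^{-t\mathcal B}\varphi_0$ belongs to $X_T$.

(ii) $\|G_Bf\|_{X_\tau}^4\le C\int_0^\tau\|f\|_{Z_r}^4\,dr$.

(iii) For every $\varepsilon>0$, $\ \|Kg\|_{L^\infty(Q_\tau)}\le\varepsilon[g]_\tau+C_\varepsilon\|g\|_{L^\infty(Q_\tau)}$.

(iv) If $h\in C^{j+1}(\mathbb R)$, $j\ge0$, then $g\mapsto h(g)$ is of class $C^j$ on $X_\tau$.

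*Proof.* By (6),
$$\|e^{-t\mathcal B}-e^{-s\mathcal B}\|_{L^\infty\to L^\infty}\le C\ln(t/s)\le C\big((t-s)/s\big)^{1/2}.$$
This proves (i).

For (ii), put $n(r)=\|f\|_{Z_r}$. The same bound and Hölder's inequality give
$$\begin{aligned}\|G_Bf(t)-G_Bf(s)\|_\infty&\le C\int_s^t\frac{n(r)}{r^{1/2}}\,dr+C(t-s)^{1/2}\int_0^s\frac{n(r)}{(s-r)^{1/2}r^{1/2}}\,dr\\&\le C\big(s^{-1/2}(t-s)^{3/4}+s^{-1/4}(t-s)^{1/2}\big)\|n\|_{L^4(0,\tau)}.\end{aligned}$$
Also $\|G_Bf(t)\|_\infty\le Ct^{1/4}\|n\|_{L^4(0,\tau)}$. These two estimates prove (ii).

For (iii), use $Kg=g-\mathcal AG_Ag$ to write
$$Kg(t)=e^{-t\mathcal A}g(t)+\int_0^t\mathcal Ae^{-(t-s)\mathcal A}\big(g(t)-g(s)\big)\,ds.$$
Split the integral at $s=(1-\delta)t$, where $0<\delta\le1/2$. By (6),
$$\|Kg(t)\|_\infty\le C\big(1+\ln(1/\delta)\big)\|g\|_{L^\infty(Q_\tau)}+C\delta^{1/2}[g]_\tau.$$
Now choose $\delta$ small.

For (iv) with $j=0$, use the local uniform continuity of $h'$ in the identity
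$$h(g(t))-h(g(s))=(g(t)-g(s))\int_0^1h'\big(g(s)+a(g(t)-g(s))\big)\,da.$$
For $j\ge1$, the case $j=0$ and the algebra property give
$$h(g+v)-h(g)-h'(g)v=v\int_0^1\big(h'(g+av)-h'(g)\big)\,da=o(\|v\|_{X_\tau}).$$
So the derivative is multiplication by $h'(g)$, and induction completes the proof. ∎

## 3. Proof of Theorem 1

### 3.1 A truncated problem

Let $J$ be a compact interval with $I_0\subset J\subset I$. Let $\beta_J$ be $\beta$ composed with the projection onto $J$. It is bounded, Lipschitz and nondecreasing, and $\beta_J(0)=0$. The *truncated system* is (1) with $F_1(r)$ replaced by $F_{1,J}(r)=\int_0^r\beta_J$.

Fix $u\in L^\infty(Q)$. For $f\in Z_T$, put $\varphi=\varphi^0+G_Bf$, define $\theta$ by (9), and set
$$\Phi(f,u)=\ell(\varphi)\theta-\beta_J(\varphi)-F_2'(\varphi).$$
We have $\theta^0\in Z_T$ and $\|L(\varphi)\|_{X_\tau}\le\|\ell\|_\infty\|\varphi\|_{X_\tau}$. Hence Lemma 5 gives
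$$\|\Phi(f,u)\|_{Z_\tau}^4\le C+C\int_0^\tau\|f\|_{Z_r}^4\,dr.$$
The iterates $f_0=0$, $f_{n+1}=\Phi(f_n,u)$ therefore satisfy $\|f_n\|_{Z_\tau}^4\le Ce^{C\tau}$.

Since $\ell$ is Lipschitz, the identity
$$L(\varphi)-L(\tilde\varphi)=(\varphi-\tilde\varphi)\int_0^1\ell(a\varphi+(1-a)\tilde\varphi)\,da$$
shows that $L$ acts as a Lipschitz map on bounded subsets of $X_\tau$, uniformly in $\tau$. So, on bounded subsets of $Z_T$,
$$\|\Phi(f,u)-\Phi(\tilde f,u)\|_{Z_\tau}^4\le C\int_0^\tau\|f-\tilde f\|_{Z_r}^4\,dr.\tag{10}$$
It follows that $\|f_{n+1}-f_n\|_{Z_T}^4\le C(CT)^n/n!$, and $f_n$ converges to a fixed point $f$.

At this fixed point, $\varphi$ and $\theta-\theta^0$ are bounded. Since $\theta^0\in L^2(Q)$, we get $f\in L^2(Q)$. Maximal $L^2$-regularity gives first $\varphi\in W_B$ and then
$$\theta=\theta^0+G_A(u-\ell(\varphi)\varphi_t)\in W_A.\tag{11}$$
Thus $(\theta,\varphi)$ solves the truncated system. By Lemma 4 it is the only solution.

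### 3.2 Proof of (a)

Let $\bar u\in\mathcal O$ have the separated solution $(\bar\theta,\bar\varphi)$. Choose $J$ whose interior contains the essential range of $\bar\varphi$. Test (2) with $\bar\varphi\pm\varepsilon v$, where $v\in V\cap L^\infty$, and let $\varepsilon\to0$. Such $v$ are dense in $V$, because they include the eigenfunctions of $B$. So the phase equation holds in $V^*$, and $(\bar\theta,\bar\varphi)$ solves the truncated system.

It is therefore the solution constructed in §3.1, with fixed point $\bar f$. In particular $\bar\theta\in Z_T$, and Lemma 4 gives uniqueness for (1).

Near $(\bar f,\bar u)$ the truncation is inactive. There $\Phi$ is of class $C^k$, by Lemma 5 and because $\ell$ and $F'$ induce $C^k$ superposition operators in $L^\infty(Q)$. By (10),
$$\|(\partial_f\Phi(\bar f,\bar u))^n\|^4\le(CT)^n/n!,$$
so $\mathrm{Id}-\partial_f\Phi(\bar f,\bar u)$ is invertible. The implicit function theorem shows that $\mathcal O$ is open and that $u\mapsto f\in Z_T$ is $C^k$.

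Consequently $u\mapsto(\theta-\theta^0,\varphi)\in L^\infty(Q)^2$ is $C^k$. The formula
$$f=\ell(\varphi)\theta^0+\ell(\varphi)(\theta-\theta^0)-F'(\varphi)$$
then shows that $u\mapsto f\in L^2(Q)$ is $C^k$. Hence so are $u\mapsto\varphi\in W_B$ and, by (11), $u\mapsto\theta\in W_A$.

### 3.3 Proof of (b)

Fix $\delta>0$ with $I_1:=I_0+[-\delta,\delta]\subset I$. Consider the truncated solution for some $J\supset I_1$. The constants below are independent of $J$, $u$ and $\tau$. They depend on $F_1$ only through an upper bound for $\max_{I_1}|\beta|$.

Write the phase equation as $\varphi_t+\mathcal B\varphi+\beta_J(\varphi)=g$, with $g=\ell(\varphi)\theta-F_2'(\varphi)$. We use the following comparison principle. Let $y(t)\ge0$ be absolutely continuous on $[t_0,\tau]$, with $y'+\beta_J(y)\ge g$ and $y(t_0)\ge\varphi(t_0)$. Then $\varphi\le y$ on $[t_0,\tau]$. To see this, test with $(\varphi-y)^+$ and use (8). The analogous statement holds from below.

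Put
$$m(\tau)=1+\|\theta-\theta^0\|_{L^\infty(Q_\tau)}+\|\varphi\|_{L^\infty(Q_\tau)}<\infty.$$
On $Q_\tau$ we have $|g|\le C_1(t^{-1/2}+m(\tau))$. We claim that
$$\|\beta_J(\varphi)\|_{L^\infty(Q_\tau)}\le Cm(\tau).\tag{12}$$

Choose $c>0$ with $C_1(2c^{1/2}+c)\le\delta$, and put $t_0=c/m(\tau)$. Compare with $y=\max I_0+C_1(2t^{1/2}+m(\tau)t)$ and with the corresponding lower barrier. This shows that $\varphi(t)\in I_1$ for $t\le\min(t_0,\tau)$.

If $t_0<\tau$, then $|g|\le C_2m(\tau)$ on $[t_0,\tau]$. Put $E=C_2m(\tau)+\max_{I_1}|\beta|$. Either $\beta_J\le E$ everywhere, or there is a constant $y\ge\max I_1$ with $\beta_J(y)=E$. In the second case comparison gives $\varphi\le y$. So $\beta_J(\varphi)\le E$ in both cases. The lower bound is analogous, and (12) follows.

By (12), $\|f\|_{Z_\tau}\le Cm(\tau)$. Lemma 5(i)–(ii) gives $[\varphi]_\tau\le Cm(\tau)$. Now (9) and Lemma 5(iii) yield
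$$\|\theta-\theta^0\|_{L^\infty(Q_\tau)}\le C\|u\|_\infty+C\varepsilon\,m(\tau)+C_\varepsilon\big(1+\|\varphi\|_{L^\infty(Q_\tau)}\big).$$
Choosing $\varepsilon$ small, we obtain
$$m(\tau)\le C\big(1+\|u\|_\infty+\|\varphi\|_{L^\infty(Q_\tau)}\big).$$
Comparison with $\pm(\|\varphi_0\|_\infty+\int_0^t\|g\|_\infty)$ gives $\|\varphi\|_{L^\infty(Q_\tau)}\le C+C\int_0^\tau m$. Gronwall's lemma and (12) now prove (5) with $\beta_J$ in place of $\beta$.

Finally, choose $J$ so large that $|\beta|$ exceeds the right-hand side of (5) at both endpoints of $J$. Then $\varphi$ takes values in $J$, so $(\theta,\varphi)$ is a separated solution of (1).

### 3.4 Proof of (c)

By (b) we may assume $\sigma>1/2$. Test the truncated equations with $\theta$ and $\varphi_t$. The coupling terms cancel, and
$$\frac d{dt}\Big(\tfrac12\|\theta\|^2+\tfrac12\|\varphi\|_V^2+\int_\Omega F_{1,J}(\varphi)\Big)+\|\varphi_t\|^2\le(u,\theta)+2(\varphi,\varphi_t).$$
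So $\theta$ is bounded in $L^\infty(0,T;H)$ and $\varphi$ in $L^\infty(0,T;V)$, uniformly in $J$. Since $V\subset L^6$ and $|\beta_J(r)|\le|r|^3$, also $f$ is bounded in $L^\infty(0,T;H)$.

By (7), $\|e^{-t\mathcal B}\|_{L^2\to L^\infty}\le Ct^{-d/(8\sigma)}$, which is integrable. Hence $\varphi=\varphi^0+G_Bf$ is bounded uniformly in $J$. For large $J$ the truncation is inactive.

### 3.5 Proof of (d)

Since $g_3\in D(A^\rho)$, each $p\in C([0,T];H)$ determines a unique $q\in W_A$ through (3), and
$$\|q_t\|_{L^2(t,T;H)}\le C\big(\|A^\rho g_3\|+\|g_4\|_{L^2(Q)}+\|p\|_{L^2(t,T;H)}\big).\tag{13}$$
Insert $q$ into the Duhamel formula for (4). This defines an affine map on $C([0,T];H)$. At time $t$, its linear part is bounded by
$$C\|p\|_{L^2(t,T;H)}+C\int_t^Ts^{-1/2}\|p(s)\|\,ds\le C\|p\|_{L^4(t,T;H)}.$$
Some power of this map is therefore a contraction, which gives existence and uniqueness.

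The function $\Gamma$ lies in $L^{3/2}(0,T;H)$, and in $L^2(t,T;H)$ for each $t>0$. Hence $p$ is a strong solution on compact subintervals of $(0,T)$, belongs to $L^2(0,T;V)$, and satisfies
$$\tfrac12\|p(t)\|^2+\int_t^T\!\!\int_\Omega\big(|B^\sigma p|^2+\beta'(\varphi)p^2\big)=\tfrac12\|p_T\|^2+\int_t^T(\Gamma,p).\tag{14}$$

By (a), the derivative $(\eta,\xi)$ of the state in direction $h$ is bounded, lies in $W_A\times W_B$, vanishes at $t=0$, and solves
$$\partial_t(\eta+\ell(\varphi)\xi)+\mathcal A\eta=h,\qquad\xi_t+\mathcal B\xi+F''(\varphi)\xi=\ell'(\varphi)\theta\xi+\ell(\varphi)\eta.$$
Test these equations with $q$ and $p$, add, and integrate by parts in time. By (3)–(4),
$$\int_Qqh=(g_1,\xi(T))+(g_3,\eta(T))+\int_Q(g_2\xi+g_4\eta).$$
This is the formula for $\mathcal J'$. Inequality (VI) follows from the convexity of $\mathcal U_{\rm ad}$. ∎

## 4. Proof of Theorem 2

When $\sigma>1/2$, the phase equation gains more than two space derivatives. On a short time interval, the logarithmic force therefore produces only a small $C^2$ correction to a prescribed profile that touches $1$ quadratically. We subtract the affine Taylor part of this correction along the contact set. That part is smooth, so the control can compensate for it.

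### 4.1 The profile

Fix $p\ge2$ so large that $\vartheta:=(2+d/p)/(4\sigma)<1$. Choose integers
$$n\ge2\rho+2\sigma+d,\qquad N=2n+2,\qquad M>2N^2p,$$
and put $\kappa=N/M$.

*In case (a)*, let $\Sigma=\{x_0\}\subset\Omega$ and $z=x-x_0$. Let $\mathcal R_\omega$ be the identity for all $\omega\in\mathbb R$, and put $\gamma=0$. The variable $y$ below is absent.

*In case (b)*, take the symmetry axis to be the $x_3$-axis, and let $\mathcal R_\omega$ be rotation by the angle $\omega$. Choose a circle $\Sigma=\{x_1^2+x_2^2=R_0^2,\ x_3=h_0\}\subset\Omega$ with $R_0>0$. Let $y\in\mathbb R/2\pi\mathbb Z$ be the polar angle, and put
$$z=\big((x_1^2+x_2^2)^{1/2}-R_0,\ x_3-h_0\big)\in\mathbb R^2.$$

Set $b=\min(2\sigma,5/4)\in(1,3/2)$. Choose $a\in(0,1/2)$ with
$$d_{\mathcal C}:=\frac{\ln2}{\ln(1/a)}>3-2b.$$
Let $\mathcal C\subset[0,1]$ be the two-piece self-similar Cantor set with ratio $a$, viewed as a subset of $\Sigma$ through $y$. Put $\gamma=0$ on $\mathcal C$. On each complementary arc $(y_1,y_2)$ put
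$$\gamma(y)=\big((y-y_1)(y_2-y)/(4\pi^2)\big)^{N+1}.$$
For $j\le N$, the $j$-th derivative is $O(\operatorname{dist}(y,\mathcal C)^{N+1-j})$. Hence $\gamma\in C^N$, and $0\le\gamma\le1$. The gaps of generation $j$ number $2^j$ and have length $(1-2a)a^j$, so
$$\int|\ln\gamma|^2\,dy\le C\sum_{j\ge0}(2a)^j(1+j^2)<\infty.\tag{15}$$

*In both cases*, fix $r\in(0,1)$ such that the closure of $\mathcal N=\{|z|<r\}$ lies in $\Omega$ and, in case (b), misses the axis. Put $d_\Sigma=\min(|z|,r)$. Since $2N\kappa p<1$,
$$d_\Sigma^{-2N\kappa}\in L^p(\Omega).$$
Choose $\chi=\chi(z)\in C_c^\infty(\{|z|<r\})$ with $0\le\chi\le1$ and $\chi=1$ near $0$.

We use the time variable $s\le1$ defined by $t=T-\delta+\delta s$, where $\delta\in(0,T)$ is chosen below. Let $\zeta:\mathbb R\to[0,1]$ be smooth, with $\zeta=0$ for $s\le0$ and $\zeta=1$ for $s\ge1/2$. Define
$$g=\big(1-\zeta(s)+\zeta(s)\gamma(y)\big)^M,\qquad\psi=(1-g)(1-|z|^2)\chi(z),\qquad w=1-\psi,$$
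with $\psi=0$ outside $\mathcal N$.

For a function $v(s,x)$, let $D^\alpha v$ denote the derivatives of $v(s,\mathcal R_\omega x)$ in $(s,\omega)$ at $\omega=0$. In $\mathcal N$ this means $D=(\partial_s,\partial_y)$. For $|\alpha|\le N$ we have $|D^\alpha g|\le Cg^{1-\kappa}$. It follows that
$$d_\Sigma^2\le w\le1,\qquad w\ge g\ge\gamma^M\ \text{ in }\mathcal N,\qquad|D^\alpha\psi|\le Cw^{1-\kappa}\quad(1\le|\alpha|\le N).\tag{16}$$

### 4.2 The fixed point

For $E=C^2(\overline\Omega)$ or $E=L^p(\Omega)$, let $\mathcal T(E)$ be the space of maps $v:(-\infty,1]\to E$ that vanish for $s\le0$ and for which $(s,\omega)\mapsto v(s)\circ\mathcal R_\omega\in E$ is of class $C^N$. It is a Banach space with norm $\max_{|\alpha|\le N}\sup_s\|D^\alpha v(s)\|_E$. Write $\|\cdot\|_*$ for the norm of $\mathcal T(C^2)$.

In the variable $s$, the operator $G_B$ becomes
$$G^\delta f(s)=\delta\int_0^1e^{-\delta s'\mathcal B}f(s-s')\,ds'.$$
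It commutes with $\partial_s$ and with $\mathcal R_\omega$. By (7),
$$\|G^\delta f\|_*\le C\delta^{1-\vartheta}\|f\|_{\mathcal T(L^p)}.\tag{17}$$

For $v\in\mathcal T(C^2)$ define
$$Pv=\chi(z)\big(v|_{z=0}+z\cdot\nabla_zv|_{z=0}\big).$$
The two coefficients are obtained by applying fixed continuous linear functionals on $C^2(\overline\Omega)$ to $v(s)\circ\mathcal R_y$. They are therefore $C^N$ in $(s,y)$. Thus $Pv$ is $C^N$ *in all variables* and has compact spatial support in $\Omega$. Moreover $P$ commutes with $D$, and Taylor's formula in $z$ gives
$$|D^\alpha(v-Pv)|\le C_0\,d_\Sigma^2\,\|v\|_*\qquad(|\alpha|\le N).\tag{18}$$

On the closed ball $\mathbb B=\{\|v\|_*\le1/(2C_0)\}$ put $\varphi[v]=\psi+v-Pv$. By (16) and (18),
$$\tfrac12w\le1-\varphi[v]\le\tfrac32w,\qquad|D^\alpha\varphi[v]|\le Cw^{1-\kappa}\quad(1\le|\alpha|\le N).\tag{19}$$
In particular $\varphi[v]\ge-1/2$, and $\varphi[v]<1$ off $\Sigma$. Off $\Sigma$ we thus have
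$$|F'(\varphi[v])|\le C(1+|\ln w|),\qquad|F^{(j+1)}(\varphi[v])|\le C_jw^{-j}\quad(j\ge1).$$

For $1\le|\alpha|\le N$, the derivative $D^\alpha F'(\varphi[v])$ is a sum of terms $F^{(j+1)}(\varphi[v])\prod_{i=1}^jD^{\alpha_i}\varphi[v]$ with $1\le j\le N$ and $|\alpha_i|\ge1$. Each term is $O(w^{-j\kappa})$. The same computation applies to $F''$. Hence, for $|\alpha|\le N$,
$$|D^\alpha F'(\varphi[v])|\le Cd_\Sigma^{-2N\kappa},\qquad|D^\alpha F''(\varphi[v])|\le Cd_\Sigma^{-2-2N\kappa}.\tag{20}$$
The first bound, dominated convergence and $F'(0)=0$ show that $v\mapsto F'(\varphi[v])$ maps $\mathbb B$ into a bounded subset of $\mathcal T(L^p)$.

This map is also Lipschitz. Indeed,
$$F'(\varphi[v_1])-F'(\varphi[v_2])=(\mathrm{Id}-P)(v_1-v_2)\cdot\int_0^1F''\big(\varphi[\tau v_1+(1-\tau)v_2]\big)\,d\tau.$$
By (18), (20) and Leibniz's rule, its $D$-derivatives up to order $N$ are bounded by $Cd_\Sigma^{-2N\kappa}\|v_1-v_2\|_*$.

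None of these constants depends on $\delta$. By (17), for small $\delta$ the map $v\mapsto-G^\delta F'(\varphi[v])$ is a contraction of $\mathbb B$ into itself. Fix such a $\delta$, and let $v$ be the fixed point.

### 4.3 The control, and proof of (a)

Return to the variable $t$ and put
$$U=\psi-Pv,\qquad\bar\varphi=U+v,\qquad\bar\theta=U_t+\mathcal BU,\qquad\bar u=\bar\theta_t+\bar\varphi_t+\mathcal A\bar\theta.$$
The function $U$ is $C^{2n+2}$ with compact spatial support, so $U\in C^2([0,T];D(B^n))$. Since $A=B$ and $n\ge2\rho+2\sigma+d$, both $\bar\theta_t$ and $\mathcal A\bar\theta$ lie in $C([0,T];D(B^d))\subset C(\overline Q)$. Also $\bar\varphi_t\in C(\overline Q)$. Hence $\bar u\in C(\overline Q)$.

Since $F'(\bar\varphi)\in L^2(Q)$, we have $v\in W_B$ and $v_t+\mathcal Bv=-F'(\bar\varphi)$. Therefore
$$\bar\varphi_t+\mathcal B\bar\varphi+F'(\bar\varphi)=\bar\theta\quad\text{a.e. in }Q,$$
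which implies (2) by convexity. All these functions vanish for $t\le T-\delta$. So $(\bar\theta,\bar\varphi)$ solves (1) with control $\bar u$, and it is the only solution by Lemma 4.

By (19), $\bar\varphi=1$ wherever $w=0$. For $t\in[T-\delta/2,T]$ this happens at $x_0$ in case (a), and on $\mathcal C$ in case (b). This proves (a).

### 4.4 Proof of (b)

The contact set $\mathcal C$ is large enough to be detected by $V$, while $F''(\bar\varphi)$ still belongs to $L^2(0,T;V^*)$. We use both facts.

*Step 1: a functional that is maximal at $\bar u$.* The natural probability measure $\nu$ on $\mathcal C$ gives mass at most $CR^{d_{\mathcal C}}$ to each ball of radius $R$. Since $d_{\mathcal C}>3-2b$,
$$\int_{\mathbb R^3}|\hat\nu(\xi)|^2|\xi|^{-2b}\,d\xi=c\iint|x-x'|^{2b-3}\,d\nu(x)\,d\nu(x')<\infty;$$
see [15, Chapters 8 and 12]. So $\nu\in H^{-b}(\mathbb R^3)$. As $V\subset H^b(\Omega)$, the formula
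$$\mathcal E(\varphi)=\frac2\delta\int_{T-\delta/2}^T\langle\nu,\chi\varphi(t)\rangle\,dt$$
defines a continuous linear functional on $L^2(0,T;V)$.

Mollification shows that $\mathcal E(\varphi)\le1$ whenever $\varphi\le1$ a.e. It also shows that the pairing is the usual integral when $\varphi$ is continuous. Hence $\mathcal E(\bar\varphi)=1$, and $\mathcal E(\varphi(u))\le1$ for every control $u$. For any direction $h$, the quotients
$$\xi_\varepsilon=\varepsilon^{-1}\big(\varphi(\bar u+\varepsilon h)-\bar\varphi\big)$$
therefore satisfy
$$\mathcal E(\xi_\varepsilon)\ge0\qquad\text{for }\varepsilon<0.\tag{21}$$

*Step 2: a one-sided linearization.* Since $b>1$ and $z\in\mathbb R^2$, we have $H^b(\mathcal N)\subset L^2_y(H^b_z)\subset L^2_y(L^\infty_z)$. By duality, every $f$ supported in $\mathcal N$ satisfies
$$\|f\|_{V^*}\le C\|f\|_{L^2_y(L^1_z)}.\tag{22}$$
Let $\xi=-\zeta(s)\chi(z)$, so that $\xi\le0$ and $\mathcal E(\xi)=-1$. For $0<\varepsilon\le1/4$ put
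$$f_\varepsilon=\varepsilon^{-1}\big(F'(\bar\varphi+\varepsilon\xi)-F'(\bar\varphi)\big).$$
We have $-3/4\le\bar\varphi+\varepsilon\xi\le\bar\varphi\le1-w/2$. Thus $f_\varepsilon\in L^2(Q)$, it is supported in $\mathcal N$, and by (16)
$$|f_\varepsilon|\le\frac C{\max(|z|^2,\gamma(y)^M)}.$$
The integral of this bound over $\{|z|<r\}$ is at most $C(1+|\ln\gamma(y)|)$, which is in $L^2_y$ by (15). Dominated convergence and (22) give
$$f_\varepsilon\to f_0:=F''(\bar\varphi)\xi\quad\text{in }L^2(0,T;V^*)\text{ as }\varepsilon\downarrow0.$$

*Step 3: the direction $h$.* Given $\tau>0$, choose a finite linear combination $\eta$ of eigenfunctions of $B$, with coefficients in $C_c^\infty(0,T)$, such that
$$\|\xi_t+\mathcal B\xi+f_0-\eta\|_{L^2(0,T;V^*)}\le\tau.$$
Put $h=\eta_t+\xi_t+\mathcal A\eta\in C^\infty(\overline Q)$. Then $(\bar\theta+\varepsilon\eta,\bar\varphi+\varepsilon\xi)$ solves (1) with control $\bar u+\varepsilon h$ and additional source $\varepsilon(\xi_t+\mathcal B\xi+f_\varepsilon-\eta)$. Lemma 4 gives
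$$\limsup_{\varepsilon\downarrow0}\|\xi_\varepsilon-\xi\|_{L^2(0,T;V)}\le C\tau,$$
with $C$ independent of $\tau$ because $\ell$ is constant. For small $\tau$ we conclude that
$$\limsup_{\varepsilon\downarrow0}\mathcal E(\xi_\varepsilon)\le-\tfrac12.\tag{23}$$

By Lemma 4, the quotients $\xi_\varepsilon$ are bounded in $L^2(0,T;V)$. If they converged weakly in $L^2(Q)$ as $\varepsilon\to0$, they would converge weakly in $L^2(0,T;V)$. This contradicts (21) and (23).

Consequently there is $\omega_0\in L^2(Q)$ for which $\int_Q\xi_\varepsilon\omega_0$ has no limit. Take $\varphi_Q=\bar\varphi-\omega_0$, $\lambda_2=1$ and all other weights zero. Then
$$\varepsilon^{-1}\big(\mathcal J(\bar u+\varepsilon h)-\mathcal J(\bar u)\big)=\int_Q\xi_\varepsilon\omega_0+O(|\varepsilon|)$$
has no limit either. ∎

## 5. Proof of Theorem 3

We use the deep quench approximation, as in [1, 10]. The adapted cost and the $L^1$ estimate for the multiplier go back to Barbu's treatment of parabolic variational inequalities [9]. The additional input here is (5), which yields uniform convergence of the phases for all the exponents considered.

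For $\alpha\in(0,1]$, replace $F_1$ by $\alpha$ times the convex part of $F_{\log}$. Its derivative is $\beta_\alpha(r)=\alpha\ln\frac{1+r}{1-r}$. Denote the corresponding cost by $\mathcal J_\alpha$. By §3.3, estimate (5) holds with a constant independent of $\alpha$.

*Step 1: the states.* Let $\alpha\to0$ along a sequence, and let $u_\alpha\rightharpoonup u$ weakly-star in $L^\infty(Q)$. By (5), the functions $f_\alpha=\partial_t\varphi_\alpha+\mathcal B\varphi_\alpha$ are bounded in $Z_T\cap L^2(Q)$. So the states are bounded in $W_A\times W_B$. Along a subsequence they converge weakly there, and strongly in $C([0,T];H)^2$ by [13, Corollary 4]. We may also assume that $\beta_\alpha(\varphi_\alpha)\rightharpoonup\mu$ weakly-star in $L^\infty(Q)$.

For $|v|\le1$, convexity gives $\int_Q\beta_\alpha(\varphi_\alpha)(v-\varphi_\alpha)\le C\alpha$. Hence $\mu\in\partial F_1(\varphi)$, and the limit $(\theta,\varphi)$ solves the obstacle system. Since $\theta\in Z_T$, it is the only solution by Lemma 4. Thus the whole sequence converges.

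The convergence $\varphi_\alpha\to\varphi$ is uniform. Indeed, $\varphi_\alpha-\varphi^0=G_Bf_\alpha$ is equicontinuous from $[0,T]$ to $L^\infty(\Omega)$, by Lemma 5(ii) and the bound $\|G_Bf_\alpha(t)\|_\infty\le Ct^{1/2}$. For $t>\varepsilon$,
$$\|G_Bf_\alpha(t)-e^{-\varepsilon\mathcal B}G_Bf_\alpha(t-\varepsilon)\|_\infty\le C\varepsilon^{1/2},$$
and for fixed $\varepsilon$ the subtracted term is bounded in $C^1(\overline\Omega)$ by (7). The Arzelà–Ascoli theorem gives compactness of $G_Bf_\alpha$ in $C(\overline Q)$. Since $\varphi^0$ is continuous on $\overline\Omega\times(0,T]$, so is $\varphi$.

*Step 2: the controls.* Suppose that $\bar u$ minimizes $\mathcal J$ on $\mathcal U'=\{u\in\mathcal U_{\rm ad}:\|u-\bar u\|_{L^2(Q)}\le\varepsilon_0\}$. For fixed $\alpha$, the same compactness argument and the separation bound show that the state depends weakly-star to strongly continuously on $u\in\mathcal U'$. Hence
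$$\mathcal J_\alpha(u)+\tfrac12\|u-\bar u\|_{L^2(Q)}^2$$
has a minimizer $u_\alpha$ on $\mathcal U'$. Along a subsequence, $u_\alpha\rightharpoonup u^*\in\mathcal U'$. By Step 1,
$$\limsup\Big(\mathcal J_\alpha(u_\alpha)+\tfrac12\|u_\alpha-\bar u\|_{L^2(Q)}^2\Big)\le\mathcal J(\bar u)\le\mathcal J(u^*)\le\liminf\mathcal J_\alpha(u_\alpha).$$
So $u_\alpha\to\bar u$ in $L^2(Q)$, and the ball constraint is inactive for small $\alpha$. Theorem 1(d) provides adjoint states $(q_\alpha,p_\alpha)$ with
$$\int_Q(q_\alpha+\lambda_5u_\alpha+u_\alpha-\bar u)(u-u_\alpha)\ge0\qquad(u\in\mathcal U_{\rm ad}).\tag{24}$$

*Step 3: the adjoint states.* We have $\beta_\alpha'\ge0$ and $\|\theta_\alpha(t)\|_\infty\le Ct^{-1/2}$. Hence (13), (14) and Gronwall's lemma give
$$\|q_\alpha\|_{W_A}+\|p_\alpha\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}+\|\Gamma_\alpha\|_{L^{3/2}(0,T;H)}+\int_Q\beta_\alpha'(\varphi_\alpha)p_\alpha^2\le C.\tag{25}$$
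Put $\Lambda_\alpha=\beta_\alpha'(\varphi_\alpha)p_\alpha$. Test (4) with $\max(-1,\min(1,p_\alpha/\varepsilon))$, use (8), and let $\varepsilon\to0$. This gives
$$\|\Lambda_\alpha\|_{L^1(Q)}\le\|p_\alpha(T)\|_{L^1(\Omega)}+\|\Gamma_\alpha\|_{L^1(Q)}\le C.$$
Choose $n$ with $D(B^n)\subset V\cap L^\infty$. By (4), $\partial_tp_\alpha$ is bounded in $L^1(0,T;D(B^n)^*)$. Since $V\subset H$ is compact, [13, Corollary 4] shows that $p_\alpha$ is relatively compact in $L^2(Q)$.

Along a subsequence, we therefore have:

- $p_\alpha\to p$ strongly in $L^3(0,T;H)$ and weakly in $L^2(0,T;V)$;
- $q_\alpha\rightharpoonup q$ weakly in $W_A$;
- $\Lambda_\alpha\rightharpoonup\Lambda$ weakly-star in $C(\overline Q)^*$.

By Step 1, also $p_\alpha(T)\to p_T$ in $H$ and $\Gamma_\alpha\rightharpoonup\Gamma$ in $L^{3/2}(0,T;H)$. Passing to the limit in (3), in the weak form of (4) and in (24) gives (3), (4′) and (VI). The test functions vanish at $t=0$, so we may restrict $\Lambda$ to $t>0$.

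*Step 4: complementarity.* On each compact subset of the relatively open set $\{|\varphi|<1\}\subset\overline\Omega\times(0,T]$, uniform convergence gives $\beta_\alpha'(\varphi_\alpha)=O(\alpha)$. So $\Lambda_\alpha\to0$ in $L^1$ there. This proves (C1).

Next, on $(-1,1)$,
$$\frac{\beta_\alpha(r)^2}{\beta_\alpha'(r)}=\frac\alpha2(1-r^2)\ln^2\frac{1+r}{1-r}\le C\alpha.$$
By (25), $\int_Q|\beta_\alpha(\varphi_\alpha)p_\alpha|^2\le C\alpha$. On the other hand, $\beta_\alpha(\varphi_\alpha)p_\alpha\rightharpoonup\mu p$ in $L^2(Q)$. This proves (C2).

Finally, test (4) with $\zeta p_\alpha$. The expression in (C3), written at level $\alpha$, equals $\int_Q\zeta\beta_\alpha'(\varphi_\alpha)p_\alpha^2\ge0$. The term $-\int_0^T\zeta\|B^\sigma p_\alpha\|^2$ is weakly upper semicontinuous, and all the other terms converge by Step 3. This proves (C3). ∎
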